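\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\title[An Exact Formula for the $\theta$-split Side]{An Exact Formula for the $\theta$-split Side of the Local Relative Trace Formula, and its Extension to Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
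\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
The truncated $\theta$-split side of the infinitesimal local trace formula is shown to equal its
expansion in weighted orbital integrals, with no error term, once the truncation parameter
exceeds the level of the test function by a constant. This holds for every $p$-adic symmetric
space, and more generally for every homogeneous space on which a minimal parabolic subgroup has
an open orbit. On all other homogeneous spaces the truncated integral grows exponentially. For
split symmetric spaces the best uniform constant is determined.
\end{abstract}

\maketitle

\section{Introduction}

Arthur's local trace formula \cite{Art91} and Waldspurger's version for Lie algebras
\cite{Wal95} (see also \cite{Kot05}) are obtained by truncating a divergent integral. The
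truncated integral is a superposition of weighted orbital integrals, and each weight becomes
polynomial-like when the truncation parameter is regular enough. The regularity required is
unbounded as one approaches the singular set, so the weights are exchanged for their
polynomial-like continuations only in a limit.

Sparling \cite{Spa09} carried out this exchange for a class of symmetric spaces. Let $F$ be a
finite extension of $\mathbb Q_p$, with ring of integers $\cO$, uniformizer $\varpi$, and
residue field $\mathbb F_q$. Let $G$ be a connected reductive $F$-group, $\theta$ an involution,
and $H=G^\theta$. For $f\in C_c^\infty(\g)$ and $\phi\in C_c^\infty(H_F\backslash G_F)$, Fourier
inversion gives
\begin{equation}\label{plancherel}
\int_{H\backslash G}\phi(g)\int_{\h}\hat f(g^{-1}Yg)\,dY\,dg
=\int_{H\backslash G}\phi(g)\int_{\h^\perp}f(g^{-1}Yg)\,dY\,dg .
\end{equation}
The right-hand side is called the $\theta$-split side. When $\phi$ is the truncation function
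$\bar\omega(\cdot,\mu)$ attached to a coweight $\mu$, it is written $J_-(f,\omega_\mu)$.
Replacing its weights by their quasipolynomial continuations produces $J_-(f,\nu_\mu)$. The main
result of \cite{Spa09}, Proposition 1.1, is that
\[
J_-(f,\omega_\mu)-J_-(f,\nu_\mu)\longrightarrow0
\]
along strictly dominant rays, uniformly on the unit ball of any finite-dimensional space of test
functions. Its hypotheses are that $p$ is odd, that $G$ is split, that $G$ and $\theta$ are
defined over $\cO$, and that $\theta$ inverts a split maximal torus. We call this the
\emph{split case}.

We will prove that the difference is eventually zero, and we will remove all of these hypotheses,
including the existence of $\theta$. Let $H$ be any closed $F$-subgroup of $G$. Write $\X$ for
the variety $H\backslash G$, and put $X=H_F\backslash G_F$. The moment map
$\Phi:T^*\X\to\g^*\cong\g$ identifies the cotangent space at $Hg$ with $g^{-1}\h^\perp g$. With
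$d\xi$ the Liouville measure, set
\[
J_-(f,\phi):=\int_{T^*X}\phi\cdot(f\circ\Phi)\,d\xi .
\]
For unimodular $H$ this is the right-hand side of \eqref{plancherel}.

One says that $\X$ is \emph{$F$-spherical} if a minimal parabolic $F$-subgroup of $G$ has an open
orbit on it. All symmetric spaces are $F$-spherical. An $F$-spherical $\X$ has a set $\Sigma$ of
spherical roots, say $r$ in number. In section \ref{weights} we define truncation functions
$\bar\omega(\cdot,\mu)$ on $X$, which include Sparling's. We put
\[
\reg(\mu):=\min_{\sigma\in\Sigma}\langle\sigma,\mu\rangle .
\]
Let $\cM$ be the Zariski closure of $\Ad(G)\h^\perp$, and fix a smooth positive measure $dY$ on
the $F$-points of its smooth locus. Integration along the fibers of $\Phi$ gives
\[
J_-(f,\omega_\mu):=J_-(f,\bar\omega(\cdot,\mu))=\int_{\cM^\circ_F}f(Y)\,\omega(Y,\mu)\,dY
\]
for a dense open subvariety $\cM^\circ\subset\cM$. The weight $\omega(Y,\mu)$ is the truncated
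volume of the fiber over $Y$. Finally, fix an $\cO$-lattice $\cL\subset\g$. We say that $f$ has
\emph{level} $n\geq1$ if, for some integer $j$, it is supported in $\varpi^j\cL$ and invariant
under translation by $\varpi^{j+n}\cL$.

\begin{thm}\label{main}
Suppose that $\X$ is $F$-spherical.
\begin{enumerate}
\item[(a)] For each $Y\in\cM^\circ_F$ there is a quasipolynomial $\nu(Y,\mu)$ in $\mu$, of degree
at most $r$, which equals $\omega(Y,\mu)$ when $\reg(\mu)$ is large. For every
$f\in C_c^\infty(\g)$ the integral
\[
J_-(f,\nu_\mu):=\int_{\cM^\circ_F}f(Y)\,\nu(Y,\mu)\,dY
\]
converges absolutely and is a quasipolynomial in $\mu$.
\item[(b)] There is a constant $c$ such that, for every $n$ and every $f$ of level $n$,
\[
J_-(f,\omega_\mu)=J_-(f,\nu_\mu)\qquad\text{whenever }\reg(\mu)\geq n+c .
\]
\item[(c)] For each compact set $\cK\subset\g$ there are $C,\epsilon>0$ such that
\[
|J_-(f,\omega_\mu)-J_-(f,\nu_\mu)|\leq C\,(1+|\mu|)^r\,q^{-\epsilon\reg(\mu)}\sup|f|
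\]
for all dominant $\mu$ and all $f$ supported in $\cK$, of any level.
\end{enumerate}
\end{thm}

For symmetric spaces, Corollary \ref{symmetric} writes $J_-(f,\nu_\mu)$ in terms of semisimple
orbital integrals, with weights that come from counting lattice points in explicit polytopes.
The next two theorems show that the range of $\mu$ and the hypothesis on $H$ are the right ones.

\begin{thm}\label{sharp}
In the split case, with Sparling's truncation and $\cL=\g(\cO)$, one has
$J_-(f,\omega_\mu)=J_-(f,\nu_\mu)$ whenever $f$ has level $n$ and
\[
\langle\alpha,\mu\rangle\geq n-1\qquad\text{for every simple root }\alpha .
\]
For $SO_3\backslash SL_3$ and every $n\geq2$, this becomes false if $n-1$ is replaced by $n-2$.
\end{thm}

\begin{thm}\label{growth}
Let $H$ be any closed $F$-subgroup of $G$. Let $\Omega=\Omega^{-1}\ni1$ be a compact open set
generating $G_F$, and let $\phi_R$ be the characteristic function of the image of $\Omega^R$ in
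$X$. Suppose that $f\geq0$ and $f(0)>0$. Then $J_-(f,\phi_R)$ grows at most polynomially in $R$
if $\X$ is $F$-spherical, and at least exponentially otherwise.
\end{thm}

The closest earlier work is \cite{Spa09}, together with its rank-one predecessor \cite{Spa08}.
The local relative trace formulas of \cite{DHS19} and \cite{Li21} concern different kernels,
attached to $H\backslash G/H$ and to the action of $H$ on $\h^\perp$. Trace formulas on $X$ for
strongly cuspidal test functions are surveyed in \cite{Beu25}. By \eqref{plancherel}, our results
show that the $\theta$-fixed side is also eventually a quasipolynomial. We do not expand that side
in orbital integrals of $\hat f$; this problem is studied in \cite{Spa08, Spa26}.

Two known ideas underlie the proof. One is Knop's use of the moment map to study a $G$-variety at
infinity \cite{Kno90, Kno94}. The other, central to \cite{SaV17}, is that smooth objects on a
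$p$-adic spherical variety agree exactly with their degenerations near infinity. Shalika germs
are not needed.

\subsection{Outline}

In section \ref{structure}, we cut $X$ into finitely many cells. On each of them the moment map
varies in an algebraic family of dominant maps to $\cM$. In section \ref{weights}, we deduce that
the truncated integral and the individual weights are eventually quasipolynomial, with bounds on
when this happens. Section \ref{analysis} contains the estimates needed to integrate the weights.
The three theorems are proved in section \ref{side}.

\section{Preliminary Structure Theory}\label{structure}

\subsection{Conventions}

We identify $\g$ with $\g^*$ by a nondegenerate invariant symmetric form, which is
$\theta$-invariant when there is an involution. The additive character $\psi$ has conductor
$\cO$, and the measures in \eqref{plancherel} are the self-dual ones of \cite[\S2.1]{Spa09}. In
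canonical coordinates the Liouville measure is $\prod dx_i\,d\xi_i$, where $\cO$ has volume one.
It is preserved by the cotangent lift of any isomorphism between open subsets of $X$.

Let $\|\cdot\|$ be the norm on $\g$ with unit ball $\cL$ and values in $q^{\Z}\cup\{0\}$. If $f$
has level $n$, then
\begin{equation}\label{level}
\|Y-Y'\|\leq q^{-n}\|Y\|\implies f(Y)=f(Y').
\end{equation}
For a cocharacter $\lambda$ we write $a_\lambda=\lambda(\varpi^{-1})$. A quasipolynomial on a
lattice is a function that is polynomial on each coset of some sublattice of finite index.
Until subsection \ref{converse}, $\X$ is assumed to be $F$-spherical.

\subsection{The Local Structure Theorem}

We collect what we need from Knop and Kr\"otz: their local structure theorem, their description
of the valuation cone and of central automorphisms, and their standard embedding.

\begin{thm}[\cite{KK16}]\label{KK}
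\leavevmode
\begin{enumerate}
\item[(i)] There are a parabolic $F$-subgroup $P=LU$ and an affine $L$-orbit $Z\subset\X$ with
$F$-points such that $(z,u)\mapsto zu$ is an isomorphism of $Z\times U$ onto an open subvariety
$\X_0$. The split center $A_L$ of $L$ acts on $Z$ through a quotient torus $A_X$, which acts
freely. Put
\[
(zu)\star a:=(za)u,\qquad \fa:=X_*(A_X)\otimes\R .
\]
The weights of the $P$-semi-invariant rational functions on $\X$ span $\fa^*$.
\item[(ii)] For $\lambda\in X_*(A_X)$, let $v_\lambda(\varphi)$ be the order at $t=0$ of
$\varphi(x\star\lambda(t^{-1}))$ for generic $x\in\X_0$. The $\lambda$ for which the valuation
$v_\lambda$ is $G$-invariant are the lattice points of a cone
\[
\fa^+=\{\lambda\in\fa:\langle\sigma,\lambda\rangle\geq0\text{ for all }\sigma\in\Sigma\},
\]
where $\Sigma$ is the base of a root system in $X^*(A_X)\otimes\mathbb Q$.
\item[(iii)] Let $A_E\subset A_X$ be the subtorus corresponding to the edge $\fa_E=\Sigma^\perp$.
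Its $\star$-action extends to an action on $\X$ that commutes with $G$. The quotient $\X/A_E$ is
the open orbit of a normal $G$-variety $\bar\X$ for which $\bar\X(F)$ is compact. This variety is
covered by the $G$-translates of the open subset $\bar\X_0=\X_0\times^{A_X}\bar A$. Here $\bar A$
is the affine toric variety of $A_X/A_E$ in which $\lambda(t^{-1})$ has a limit at $t=0$ exactly
when $\lambda\in\fa^+$.
\end{enumerate}
\end{thm}

For each $\sigma\in\Sigma$, choose a positive multiple $e_\sigma$ of the corresponding
fundamental coweight, in the span of the coroots. Choose also a full lattice
$\Lambda_E\subset\fa_E$. We take all of these inside the image of $X_*(A_L)$, and set
\[
\Lambda_0=\Lambda_E\oplus\bigoplus_{\sigma\in\Sigma}\Z e_\sigma,\qquad
\Lambda_I=\Lambda_E+\sum_{\sigma\in I}\Z_{\geq0}\,e_\sigma\quad(I\subset\Sigma).
\]
For $\lambda\in\Lambda_0$, the map $x\mapsto x\star a_\lambda$ then preserves $G_F$-orbits. If
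$\lambda\in\Lambda_E+\sum k_\sigma e_\sigma$, we write $t(\lambda)=(\varpi^{k_\sigma})_\sigma$.

\subsection{Degenerating the Moment Map}

Lift the $\star$-action to $T^*\X_0$, and decompose $\Phi$ into its finitely many nonzero weight
components:
\[
\Phi(\xi\star a)=\sum_{\gamma\in\Gamma}\gamma(a)^{-1}\Phi^\gamma(\xi),
\qquad\Gamma\subset X^*(A_X).
\]

\begin{lemma}
Every $\gamma\in\Gamma$ is a nonnegative rational combination of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\lambda\in X_*(A_X)\cap\fa^+$, and let $\varphi\in F[\X_0]$ satisfy
$\varphi(x\star a)=\chi(a)^{-1}\varphi(x)$. The derivative of $\varphi$ along $Y\in\g$ is
$\sum_\gamma\langle\Phi^\gamma(d\varphi),Y\rangle$, and its terms have the distinct weights
$\chi+\gamma$. Since $v_\lambda$ is $G$-invariant, differentiation along $\g$ does not decrease
it. Hence $\langle\gamma,\lambda\rangle\geq0$ whenever $\Phi^\gamma(d\varphi)\neq0$. The
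differentials of these $\varphi$ span the cotangent spaces of the affine variety $\X_0$, so this
applies to every $\gamma\in\Gamma$.
\end{proof}

We fix the lengths of the elements of $\Sigma$, rescaling them by positive rational numbers if
necessary, so that $\Gamma\subset\sum\Z_{\geq0}\,\sigma$. The coroots are scaled so that
$\langle\sigma,\sigma^\vee\rangle=2$. They still satisfy
$\langle\sigma',\sigma^\vee\rangle\leq0$ for $\sigma'\neq\sigma$. For $t$ in the affine space
$\mathbb A^\Sigma$, define
\[
\Phi_t:=\sum_{\gamma\in\Gamma}\Bigl(\prod_{\sigma}t_\sigma^{\langle\gamma,e_\sigma\rangle}\Bigr)\Phi^\gamma,
\qquad\text{so that}\qquad
\Phi(\xi\star a_\lambda)=\Phi_{t(\lambda)}(\xi)\quad(\lambda\in\Lambda_0).
\]

\begin{prop}\label{family}
For every $t$, the map $\Phi_t$ is linear and injective on each cotangent space, and is a
dominant morphism $T^*\X_0\to\cM$. There is a smooth dense open subvariety of $\cM$ over which
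all the $\Phi_t$ are smooth.
\end{prop}

\begin{proof}
The $\star$-action commutes with $P$. So $\Phi_t$ is $P$-equivariant, and the restriction of the
linear form $\Phi_t(\xi)$ to $\mathfrak p$ does not depend on $t$. This restriction determines
$\xi$ within its cotangent space, because $P$ is transitive on $\X_0$. Injectivity follows.

For $s\in\mathbb G_m^\Sigma$, the maps $\Phi_{st}$ and $\Phi_t$ differ by an automorphism of
$T^*\X_0$. Therefore $\Phi_t$ takes values in $\cM$ for invertible $t$, and hence for all $t$. For
the same reason, the closure of the image of $\Phi_t$ contains the image of $\Phi_0$. It suffices
to prove that $\Phi_0$ is dominant.

Let $z\in Z$, let $L_z$ be its stabilizer in $L$, and let $\bar U$ be opposite to $U$. The map
$\Phi_0=\Phi^0$ is both $\star$-invariant and $A_L$-equivariant, so $\Phi_0(T_z^*\X)$ is an
$A_L$-stable subspace of $\g^*$. It restricts isomorphically onto
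$(\mathfrak p/\mathfrak l_z)^*$. No weight of $A_L$ on $\bar{\mathfrak u}$ occurs in
$\mathfrak p$, and so
\[
\Phi_0(T_z^*\X)=(\mathfrak l_z+\bar{\mathfrak u})^\perp .
\]
Thus the image of $\Phi_0$ is dense in the moment image of $\X'=L_z\bar U\backslash G$. By
\cite[Satz 7.1]{Kno90} (see also \cite[\S8]{Tim11}), the moment image of any smooth $G$-variety
$\X'$ over $\bar F$ has dimension
\[
2\dim\X'-2\operatorname{complexity}(\X')-\operatorname{rank}(\X').
\]
These three numbers are birational invariants of the action of a Borel subgroup, which we may
take inside $P$. Both $\X$ and $\X'$ contain $L_z\backslash P$ as an open $P$-orbit. Their moment
images therefore have the same dimension, and dominance follows because $\cM$ is irreducible.

For the last assertion, it is enough to apply generic smoothness to the finitely many
$t\in\{0,1\}^\Sigma$.
\end{proof}

\subsection{Cells}

\begin{definition}
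A \emph{cell} is the image of an injective map
\begin{equation}\label{cell}
V\times\Lambda_I\to X,\qquad(v,\lambda)\mapsto(v\star a_\lambda)g,
\end{equation}
where $V\subset X\cap\X_0(F)$ is compact and open, $I\subset\Sigma$, and $g\in G_F$.
\end{definition}

\begin{lemma}\label{cells}
$X$ is a finite disjoint union of cells.
\end{lemma}

\begin{proof}
Since $G_F$ is Zariski dense in $G$, the sets $\bar\X_0(F)g$ with $g\in G_F$ cover $\bar\X(F)$.
Partition $\bar\X(F)$ into finitely many compact open sets, each contained in one of these. It is
then enough to decompose the preimage in $X$ of a compact open subset of $\bar\X_0(F)$.

Put $S=(\X_0/A_X)(F)$. A torsor under a split torus is locally trivial, so we may identify
$\X_0(F)=S\times A_X(F)$ and $\bar\X_0(F)=S\times\bar A(F)$. Let $D$ be a compact open fundamental
domain for $\{a_\lambda:\lambda\in\Lambda_0\}$ in $A_X(F)$. Then
$\X_0(F)/\Lambda_E=S\times D\times\Z^\Sigma$. The coordinate ring of $\bar A$ is spanned by the
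characters $\gamma^{-1}$ with $\gamma$ in the cone generated by $\Sigma$, and
$\gamma(a_\lambda)^{-1}=\varpi^{\langle\gamma,\lambda\rangle}$. So the natural map extends to a
continuous proper map
\[
S\times D\times(\Z\cup\{+\infty\})^\Sigma\longrightarrow\bar\X_0(F).
\]
The preimage of a compact open set is compact and open. It is thus a finite disjoint union of
sets $V\times\prod J_\sigma$, where $V$ is compact and open, and each $J_\sigma$ is a point
$\{k_\sigma\}$ or an interval $[k_\sigma,\infty]$ with $k_\sigma\in\Z$. Membership in $X$ is an
open and closed condition on $V$ alone. After imposing it, and translating $V$ by
$\sum k_\sigma e_\sigma$, we obtain a cell.
\end{proof}

\subsection{Symmetric Spaces}\label{symdata}

Suppose that $H=G^\theta$. We identify $X$ with its image under $\tau(g)=\theta(g)^{-1}g$. The
objects of Theorem \ref{KK} are then the familiar ones of \cite{HW93}. Namely, $L$ is the
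centralizer of a maximal $(\theta,F)$-split torus $A$, the parabolic $P$ is opposite to
$\theta(P)$, and $Z$ is the $L$-orbit of the base point. The map $\tau$ identifies $A_X$ with
$A$, and $\fa^+$ with a Weyl chamber of the root system of $A$ in $G$.

The cotangent space at $x\in X$ is $\{Y\in\g:\Ad(x)Y=-\theta Y\}$. Let $P'=L'U'$ be any parabolic
subgroup opposite to $\theta(P')$, with $L'=P'\cap\theta(P')$. At a point $l\in L'\cap X$, the
cotangent space consists of the elements
\begin{equation}\label{graph}
Y=Y_0+\bar Y-\theta(\Ad(l)\bar Y),\qquad
Y_0\in\mathfrak l',\quad\Ad(l)Y_0=-\theta Y_0,\quad\bar Y\in\bar{\mathfrak u}'.
\end{equation}
To know $(Y_0,\bar Y)$ is to know the restriction of the linear form $Y$ to $\mathfrak p'$. If
$a$ is central in $L'$ and $\theta(a)=a^{-1}$, then the map
$\theta(u)^{-1}lu\mapsto\theta(u)^{-1}lau$, where $u\in U'$, commutes with $P'$. Its cotangent
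lift therefore keeps $(Y_0,\bar Y)$ fixed and replaces $l$ by $la$ in \eqref{graph}.

Taking $P'=P$, we see that the nonzero elements of $\Gamma$ are positive roots. For symmetric
spaces, we therefore let $\Sigma$ be the set of simple roots of $A$.

\section{The Weight Factors}\label{weights}

\subsection{Truncation}\label{truncation}

\begin{definition}
A \emph{height} is a map $h:X\to X_*(A_X)\otimes\mathbb Q$ for which $X$ is a finite disjoint
union of cells \eqref{cell}, on each of which $h=\lambda_0+\lambda$ for a constant $\lambda_0$.
\end{definition}

Heights exist by Lemma \ref{cells}. Fix one, together with its cells. Let $\Lambda$ be a lattice
in $X_*(A_X)\otimes\mathbb Q$ that contains $X_*(A_X)$, the values of $h$, and the coroots. Let
$Q$ be a lattice with $\Z\Sigma^\vee\subset Q\subset\Lambda\cap\R\Sigma^\vee$, and put
$Q^+=Q\cap\sum\R_{\geq0}\,\sigma^\vee$. For $\mu\in\Lambda$, set
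\[
\bar\omega(x,\mu):=\begin{cases}1&\mu-h(x)\in Q^+\\0&\text{otherwise.}\end{cases}
\]
The fibers of $h$ are compact and open, and $\reg\circ h$ is bounded below. So
$\bar\omega(\cdot,\mu)$ belongs to $C_c^\infty(X)$, and $h$ takes $O((1+|\mu|)^r)$ values on its
support.

Symmetric spaces carry a natural height. Let $\mathfrak u_\sigma$ be the sum of the positive root
spaces whose roots involve $\sigma$. Let $\pi_\sigma$ be the subrepresentation of $\bigwedge\g$
generated by the line $\bigwedge^{\rm top}\mathfrak u_\sigma$. The weight $\chi_\sigma$ of $A$ on
this line is a positive multiple of the fundamental weight for $\sigma$. The line generates
$\pi_\sigma$ under $\bar{\mathfrak u}_\sigma$, so
\begin{equation}\label{lower}
\text{all other weights of $\pi_\sigma$ lie in }\chi_\sigma-\sigma-\sum_{\sigma'\in\Sigma}\Z_{\geq0}\,\sigma'.
\end{equation}
Give $\pi_\sigma$ the norm induced by $\cL$, and define $h$ by
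\begin{equation}\label{symheight}
\langle\chi_\sigma,h(x)\rangle=\log_q\|\pi_\sigma(x)\|,\qquad
\langle\chi,h(x)\rangle=\log_q|\chi(x)|,
\end{equation}
where $\chi$ runs over the $F$-rational characters of $G$ inverted by $\theta$.

To see that this is a height, write a point of a cell as $x=\theta(ug)^{-1}za_\lambda ug$. By
\eqref{lower}, $\chi_\sigma(a_\lambda)^{-1}\pi_\sigma(a_\lambda)$ is a nowhere vanishing polynomial
function of $t(\lambda)$. So $h-\lambda$ extends to a locally constant function on the compact set
$V\times\cO^\Sigma$, and it becomes constant after a finite subdivision of the cell.

In the split case, take $A$ over $\cO$ as in \cite[\S2.5]{Spa09}, and put $K=G(\cO)$ and
$\cL=\g(\cO)$. Then $h=\lambda$ on $X\cap Ka_\lambda K$ for dominant $\lambda$. With
$\Lambda=X_*(A)$ and $Q=\Z\Sigma^\vee$, our $\bar\omega$ is the truncation function of
\cite{Spa09}. (The opposite sign convention for $a_\lambda$ replaces $\mu$ by $-w_0\mu$, which has
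the same regularity.)

\subsection{Lattice Sums}

\begin{definition}
A function $m:\Lambda\to\mathbb C$ is \emph{$N$-stable} if it is $\Lambda_E$-invariant, vanishes
where $\reg$ is sufficiently negative, and satisfies
\[
m(\lambda+e_\sigma)=m(\lambda)\qquad\text{whenever }\langle\sigma,\lambda\rangle>N .
\]
\end{definition}

We will sum such functions using vector partition functions. Let $\Xi$ be a finite list of
vectors in an open half-space, generating a lattice of rank $r$. Let $\cP(\lambda)$ count the
expressions of $\lambda$ as a nonnegative integral combination of $\Xi$, and put
$\Box=\sum_{\beta\in\Xi}[0,1]\beta$. Let $\mathfrak c$ be a connected open cone inside the cone
generated by $\Xi$, and suppose that it meets no cone generated by fewer than $r$ members of
$\Xi$. By a theorem of Dahmen--Micchelli \cite{DM88} and Szenes--Vergne
\cite[Theorem 0.2]{SzV03}, there is a quasipolynomial $\tilde\cP$ of degree at most $|\Xi|-r$ with
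\begin{equation}\label{DM}
\cP=\tilde\cP\quad\text{on the lattice points of }\mathfrak c-\Box .
\end{equation}
It satisfies the reciprocity law (see \cite[\S2]{Bec04})
\begin{equation}\label{reciprocity}
\tilde\cP\Bigl(-\lambda-\sum_{\beta\in\Xi}\beta\Bigr)=(-1)^{|\Xi|-r}\,\tilde\cP(\lambda).
\end{equation}

\begin{lemma}\label{sums}
There are a constant $c_Q$ and a finite-dimensional, translation-invariant space $\cE$ of
quasipolynomials on $\Lambda$, of degree at most $r$, with the following property. For every $N$
and every $N$-stable $m$, the function $\mu\mapsto\sum_{\beta\in Q^+}m(\mu-\beta)$ agrees with an
element of $\cE$ on the set $\reg(\mu)\geq N+c_Q$. If $Q=\Z\Sigma^\vee$, one can take $c_Q=0$.
\end{lemma}

\begin{proof}
If $\Sigma$ is empty, then $m$ is periodic and there is nothing to prove. In general $Q^+$ is a
finite disjoint union of translates of $\sum\Z_{\geq0}\,\sigma^\vee$, so we may assume that
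$Q=\Z\Sigma^\vee$.

Let $\Xi$ consist of the $2r$ vectors $\sigma^\vee$ and $e_\sigma$, and let $\mathfrak c$ be the
open dominant chamber in $\R\Sigma^\vee$. Each $e_\sigma$ is a nonnegative combination of coroots,
so $\Xi$ lies in an open half-space. A sublist with fewer than $r$ members omits both
$\sigma^\vee$ and $e_\sigma$ for some $\sigma$. Then $\sigma\leq0$ on the cone it generates, and
this cone misses $\mathfrak c$. Thus \eqref{DM} applies. Extend $\cP$ and $\tilde\cP$ to
$\Z\Xi\oplus\Lambda_E$ by $\Lambda_E$-invariance, and then to $\Lambda$ by zero. Let $\cE$ be the
span of the translates of $\tilde\cP$.

Write $e_J=\sum_{\sigma\in J}e_\sigma$ and $e=e_\Sigma$, and form the iterated difference
\begin{equation}\label{difference}
b(\lambda):=\sum_{J\subset\Sigma}(-1)^{r-|J|}\,m(\lambda+e_J).
\end{equation}
By stability, $b(\lambda)=0$ unless $\langle\sigma,\lambda\rangle\leq N$ for every $\sigma$. In
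particular, $b$ has finite support modulo $\Lambda_E$. Telescoping gives
$m(\lambda)=\sum_{k_\sigma\geq0}b(\lambda-e-\sum k_\sigma e_\sigma)$, and so
\begin{equation}\label{convolution}
\sum_{\beta\in Q^+}m(\mu-\beta)=\sum_{\lambda\in\Lambda/\Lambda_E}b(\lambda)\,\cP(\mu-\lambda-e).
\end{equation}
If $\reg(\mu)\geq N$ and $b(\lambda)\neq0$, then $\mu-\lambda$ is dominant. For small $\epsilon>0$
we have $\epsilon e\in\sum[0,1]\sigma^\vee$. Hence, modulo $\fa_E$,
\[
\mu-\lambda-e=(\mu-\lambda+\epsilon e)-(1+\epsilon)e\in\mathfrak c-\Box .
\]
We may therefore replace $\cP$ by $\tilde\cP$ in \eqref{convolution}.
\end{proof}

\subsection{Stability of the Integral}

For $f\in C_c^\infty(\g)$, let $m_f(\lambda)$ be the integral of $f\circ\Phi$ over the part of
$T^*X$ where $h=\lambda$. Then
\[
J_-(f,\omega_\mu)=\sum_{\beta\in Q^+}m_f(\mu-\beta).
\]
For a cell \eqref{cell}, put $\Psi(\xi,t)=\Ad(g)^{-1}\Phi_t(\xi)$. The Liouville measure is
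preserved by $\star$ and by $G_F$. So the cell contributes
\begin{equation}\label{contribution}
\int_{T^*V}f\bigl(\Psi(\xi,t(\lambda))\bigr)\,d\xi
\end{equation}
to $m_f(\lambda_0+\lambda)$ for $\lambda\in\Lambda_I$, and contributes nothing elsewhere.

\begin{prop}\label{globalstable}
There is a constant $c_1$ such that $m_f$ is $(n+c_1)$-stable for every $n$ and every $f$ of
level $n$.
\end{prop}

\begin{proof}
We treat one cell at a time. Only the last condition in the definition needs proof. Suppose that
$\langle\sigma,\lambda\rangle>0$. If $\sigma\notin I$, then neither $\lambda$ nor
$\lambda+e_\sigma$ lies in $\Lambda_I$. If $\sigma\in I$, then both or neither do.

Suppose that both do. Every $\gamma\in\Gamma$ with $\langle\gamma,e_\sigma\rangle\neq0$ satisfies
$\langle\gamma,\lambda\rangle\geq\langle\sigma,\lambda\rangle$. Also, the injectivity in
Proposition \ref{family} and the compactness of $V\times\cO^\Sigma$ give
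$\|\Phi^\gamma(\xi)\|\leq C\|\Psi(\xi,t)\|$ on $T^*V\times\cO^\Sigma$. Therefore
\[
\|\Psi(\xi,t(\lambda+e_\sigma))-\Psi(\xi,t(\lambda))\|
\leq C'q^{-\langle\sigma,\lambda\rangle}\,\|\Psi(\xi,t(\lambda))\| ,
\]
and \eqref{level} finishes the proof.
\end{proof}

\subsection{Stability of the Weights}

By Proposition \ref{family}, there is a polynomial $\delta$ on $\g$ such that
$\cM^\circ:=\{Y\in\cM:\delta(Y)\neq0\}$ is smooth and nonempty, and such that $\Psi(\cdot,t)$ is
smooth over $\cM^\circ$ for each of our cells and every $t$. Put
\[
\ell(Y):=\max\{0,\val\delta(Y)\},\qquad d:=\dim\cM .
\]
The map $\Psi(\cdot,t):T^*V\to\g$ is proper, and by dominance the preimage of $\cM^\circ_F$ has
full measure. So the push-forward of $d\xi$ has a locally constant density $\rho_t(Y)$ with
respect to $dY$ on $\cM_F^\circ$. Define $m_Y$ in the same way as $m_f$, with
$\rho_{t(\lambda)}(Y)$ in place of \eqref{contribution}. The weight of the introduction is then
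\[
\omega(Y,\mu)=\sum_{\beta\in Q^+}m_Y(\mu-\beta).
\]
We control the dependence of $\rho_t$ on $t$ by a form of Hensel's lemma.

\begin{lemma}\label{hensel}
Let $\Psi(w,t)$ be a tuple of power series on $\cO^j\times\cO^r$ whose coefficients lie in $\cO$
and tend to zero. Suppose that its total differential has rank at most $d$ everywhere. Suppose
also that, at each point where $\Psi=Y$, some $d\times d$ minor of $\partial\Psi/\partial w$ has
valuation at most $k$. If $t\equiv t'\bmod\varpi^{2k+2}$, then the measures $\Psi(\cdot,t)_*dw$
and $\Psi(\cdot,t')_*dw$ agree near $Y$.
\end{lemma}

\begin{proof}
We consider separately each coset $D$ of $\varpi^{k+1}\cO^j$. If $\Psi$ omits the value $Y$ on
the compact set $D\times(t+\varpi^{2k+2}\cO^r)$, then $D$ contributes nothing near $Y$. Otherwise,
choose $(w_0,t_0)$ in this set with $\Psi(w_0,t_0)=Y$. Let $\operatorname{pr}$ be the projection
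onto the $d$ coordinates of the target that occur in the given minor. After a change of variables
in $GL_j(\cO)$, the $w$-differential of $\operatorname{pr}\Psi$ at this point is
$(w',w'')\mapsto Mw'$, where $w'\in\cO^d$ and $\varpi^kM^{-1}$ is integral. Set
\[
\Theta(w,s)=\varpi^{-k-1}M^{-1}\operatorname{pr}
\bigl(\Psi(w_0+\varpi^{k+1}w,\;t_0+\varpi^{2k+2}s)-Y\bigr).
\]
By Taylor's formula, $\Theta\equiv w'\bmod\varpi$ as a power series. So $(\Theta,w'',s)$ is a new
system of power series coordinates on $\cO^j\times\cO^r$, and $dw=d\Theta\,dw''$ for each $s$.

In these coordinates, $\operatorname{pr}\Psi$ is an invertible affine function of $\Theta$. The
bound on the rank forces the derivatives of $\Psi$ in $w''$ and $s$ to vanish. Since $F$ has
characteristic zero, $\Psi$ is a power series in $\Theta$ alone. The contribution of $D$ is
therefore independent of $s$.
\end{proof}

\begin{prop}\label{fiberstable}
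For each $Y\in\cM^\circ_F$ there is a unique $\nu(Y,\cdot)\in\cE$ that equals $\omega(Y,\cdot)$
where $\reg$ is large. For each compact open $\cK\subset\g$ there is a $C$ such that, for
$Y\in\cK\cap\cM_F^\circ$,
\[
\omega(Y,\mu)=\nu(Y,\mu)\qquad\text{whenever }\reg(\mu)\geq C(1+\ell(Y)).
\]
\end{prop}

\begin{proof}
Fix a cell. The $\xi\in T^*V$ such that $\Psi(\xi,t)\in\cK$ for some $t\in\cO^\Sigma$ form a
compact set. Cover it by finitely many disjoint polydiscs on which $d\xi$ is a Haar measure and
$\Psi$ is given by convergent power series. After multiplying $\Psi$ by a scalar, their
coefficients are integral. The total differential of $\Psi$ has rank at most $d$, because $\Psi$
maps into $\cM$.

On the affine variety $T^*\X_0\times\mathbb A^\Sigma$, the function $\delta\circ\Psi$ vanishes
wherever the $\xi$-differential of $\Psi$ has rank less than $d$. By the Nullstellensatz, a power
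of $\delta\circ\Psi$ lies in the ideal of $d\times d$ minors of this differential. So Lemma
\ref{hensel} applies on each polydisc, with $k=O(1+\ell(Y))$.

Consequently $\rho_t(Y)$ depends only on $t$ modulo $\varpi^{2k+2}$. Comparing $\lambda$ with
$\lambda+e_\sigma$ as in the proof of Proposition \ref{globalstable}, we find that $m_Y$ is
$N$-stable with $N=O(1+\ell(Y))$. Now apply Lemma \ref{sums}. Uniqueness holds because a
quasipolynomial is determined by its values on a translate of $\fa^+$.
\end{proof}

Explicitly, $\nu(Y,\mu)$ is the finite sum \eqref{convolution} for $m=m_Y$, with $\tilde\cP$ in
place of $\cP$.

\subsection{Polytopes for Symmetric Spaces}\label{polytopes}

Let $H=G^\theta$. We use the height \eqref{symheight} and $Q=\Lambda\cap\R\Sigma^\vee$, and we
view $h$ and $\bar\omega$ as functions on $G_F$. Let $T$ be a maximal $\theta$-split torus, with
maximal $F$-split subtorus $A_T$. By \cite[Proposition 10.3]{HW93}, there is a $y\in G_F$ with
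$y^{-1}A_Ty\subset A$. For a weight $\chi$ of $\pi_\sigma$, let $p_\chi$ be the projection onto
its weight space, and put
\[
c_{\sigma,\chi}(g):=\log_q\|\pi_\sigma(\theta(g)^{-1}y)\,p_\chi\,\pi_\sigma(y^{-1}g)\| .
\]
Let $W$ be the Weyl group of $A$. Define $\Pi_T(g,\mu)$ to be the polytope of all
$\lambda\in\mu-h(g)+\R\Sigma^\vee$ that satisfy
\[
\langle w\chi_\sigma,\lambda\rangle+c_{\sigma,w\chi_\sigma}(g)\leq\langle\chi_\sigma,\mu\rangle
\qquad(w\in W,\ \sigma\in\Sigma).
\]
The following is a version of the geometric lemma of \cite[\S5]{Art91}.

\begin{lemma}\label{polytope}
Give $A_T(\cO)$ volume one. If $\reg(\mu)$ is large, locally uniformly in $g$, then
\[
\int_{A_T(F)}\bar\omega(ag,\mu)\,da=\#\bigl(\Pi_T(g,\mu)\cap2X_*(y^{-1}A_Ty)\bigr).
\]
\end{lemma}

\begin{proof}
We have $\tau(ag)=\theta(g)^{-1}y\,a'\,y^{-1}g$, where $a'=y^{-1}a^2y$. Define $\lambda$ by
$a'\in a_\lambda A(\cO)$. We must show that $\bar\omega(ag,\mu)=1$ exactly when
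$\lambda\in\Pi_T(g,\mu)$. The two conditions modulo $\R\Sigma^\vee$ agree. What remains is to
compare the systems $u_\sigma\leq\langle\chi_\sigma,\mu\rangle$ and
$u'_\sigma\leq\langle\chi_\sigma,\mu\rangle$, for $\sigma\in\Sigma$, where
\[
u_\sigma=\log_q\|\pi_\sigma(\tau(ag))\|,\qquad
u'_\sigma=\max_{w\in W}\bigl(\langle w\chi_\sigma,\lambda\rangle+c_{\sigma,w\chi_\sigma}(g)\bigr).
\]
Let $\lambda^+$ be the dominant conjugate of $\lambda$. Both $u_\sigma$ and $u_\sigma'$ are
$\langle\chi_\sigma,\lambda^+\rangle+O(1)$. They are equal when $\langle\sigma,\lambda^+\rangle$
is large, since by \eqref{lower} one extreme weight then dominates the sum
$\pi_\sigma(a')=\sum\chi(a')p_\chi$.

Suppose that one system holds and the other fails at $\sigma$. Modulo $\fa_E$, write
$\mu-\lambda^+$ as a combination of coroots. All its coefficients are bounded below, and the
coefficient of $\sigma^\vee$ is also bounded above. Since $\sigma$ is nonpositive on the other
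coroots, $\langle\sigma,\lambda^+\rangle\geq\langle\sigma,\mu\rangle-O(1)$. For large $\reg(\mu)$
this gives $u_\sigma=u'_\sigma$, a contradiction.
\end{proof}

\section{Analysis}\label{analysis}

We return to a general $F$-spherical $\X$. Fix a compact open set $\cK\subset\g$, and for
$k\geq0$ put
\[
\cM_k:=\{Y\in\cK\cap\cM^\circ_F:\ell(Y)=k\}.
\]
We first bound the nonnegative weights $\omega$ on these sets. Interpolation then transfers the
bound to $\nu$.

\begin{lemma}\label{sublevel}
There are $C,\epsilon>0$ such that, for all $k$ and $\mu$,
\[
\int_{\cM_k}\omega(Y,\mu)\,dY\leq Cq^{-\epsilon k}(1+|\mu|)^r .
\]
\end{lemma}

\begin{proof}
The weight $\omega(\cdot,\mu)$ is a sum of $O((1+|\mu|)^r)$ densities $\rho_t$ with
$t\in\cO^\Sigma$. It is thus enough to show, for each cell, that
\[
\operatorname{vol}\{\xi\in T^*V:\Psi(\xi,t)\in\cM_k\}\leq Cq^{-\epsilon k}
\]
uniformly in $t\in\cO^\Sigma$. The pairs $(\xi,t)$ involved lie in a compact set, so we may work
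near one point $(\xi_0,t_0)$ and assume that $k\geq1$.

By dominance, $\delta(\Psi(\cdot,t_0))$ is a nonzero regular function on the smooth irreducible
variety $T^*\X_0$. Its Taylor series at $\xi_0$ is therefore nonzero. After a linear change of the
$\xi$-coordinates, the Weierstrass preparation theorem writes $\delta\circ\Psi$ near
$(\xi_0,t_0)$ as a unit times a monic polynomial in the first of them. If the degree $j$ of this
polynomial is zero, there is nothing to prove. Otherwise the polynomial has absolute value
$O(q^{-k})$ only within distance $O(q^{-k/j})$ of one of its roots. This is a set of measure
$O(q^{-k/j})$, uniformly in the other variables.
\end{proof}

\begin{prop}\label{integrable}
The function $\nu(\cdot,\mu)$ is integrable on $\cK\cap\cM_F^\circ$. There are $C,\epsilon>0$ such
that, for dominant $\mu$,
\[
\int_{\cK\cap\cM^\circ_F}|\omega(Y,\mu)-\nu(Y,\mu)|\,dY\leq C(1+|\mu|)^rq^{-\epsilon\reg(\mu)} .
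\]
\end{prop}

\begin{proof}
Since $\cE$ is finite-dimensional, its elements are determined by their values on some finite set
$S\subset\Lambda$ of dominant points. Since it is translation-invariant and consists of functions
of degree at most $r$,
\[
|\nu(Y,\mu)|\leq C(1+|\mu-\mu'|)^r\sum_{\eta\in S}|\nu(Y,\mu'+\eta)|\qquad(\mu,\mu'\in\Lambda).
\]
By Proposition \ref{fiberstable}, we can choose $\mu'$ of size $O(1+k)$ so that
$\nu(Y,\mu'+\eta)=\omega(Y,\mu'+\eta)$ for all $Y\in\cM_k$ and $\eta\in S$. In particular
$\nu(\cdot,\mu)$ is locally constant. Lemma \ref{sublevel} now gives
\[
\int_{\cM_k}\bigl(\omega(Y,\mu)+|\nu(Y,\mu)|\bigr)\,dY\leq C(1+|\mu|)^r(1+k)^{2r}q^{-\epsilon k}.
\]
Summing over all $k$ proves integrability. The difference $\omega-\nu$ vanishes on $\cM_k$ unless
$C(1+k)>\reg(\mu)$. Summing over these $k$ proves the inequality, with a smaller $\epsilon$.
\end{proof}

\section{\texorpdfstring{The $\theta$-split Side}{The theta-split Side}}\label{side}

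\subsection{The Exact Formula}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (c) follow from Propositions \ref{fiberstable} and \ref{integrable}. In particular,
$J_-(f,\nu_\mu)$ belongs to $\cE$ as a function of $\mu$.

Let $f$ have level $n$. By Proposition \ref{globalstable} and Lemma \ref{sums}, there is an
$E_f\in\cE$ with $J_-(f,\omega_\mu)=E_f(\mu)$ for $\reg(\mu)\geq n+c_1+c_Q$. Fix any
$\mu_1\in\Lambda$ and a sufficiently divisible, strictly dominant $\mu_2$. On the ray
$\mu=\mu_1+j\mu_2$, the difference $E_f(\mu)-J_-(f,\nu_\mu)$ is a polynomial in $j$. By (c) it
tends to zero, so it vanishes identically. Taking $j=0$ gives $E_f(\mu_1)=J_-(f,\nu_{\mu_1})$,
which proves (b).
\end{proof}

In the split case, the distribution called $J_-(f,\nu_\mu)$ in \cite{Spa09} is also a
quasipolynomial that approximates $J_-(f,\omega_\mu)$ along such rays \cite[\S5]{Spa09}. The
argument just given shows that it coincides with ours.

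Now let $H=G^\theta$ be any symmetric subgroup, with the truncation of subsection
\ref{polytopes}. For a maximal $\theta$-split torus $T$, put
$D(Y)=\det(\operatorname{ad}Y;\g/Z_\g(\mathfrak t))$ and
\[
\omega_T(g,\mu):=\int_{Z_H(T)\backslash Z_G(T)}\bar\omega(zg,\mu)\,dz,\qquad
\tilde\omega_T(g,\mu):=\sum_s\omega_{sTs^{-1}}(sg,\mu).
\]
Here all groups stand for their $F$-points, and $s$ runs over the finite set
\[
H\backslash\{s\in G:sTs^{-1}\text{ is $\theta$-split}\}/Z_G(T).
\]
The derived group of $Z_G(T)$ lies in $H$ \cite{Vus74}, and $T$ is maximal, so
$A_TZ_H(T)\backslash Z_G(T)$ is compact. By Lemma \ref{polytope}, $\tilde\omega_T(g,\mu)$ is
therefore, for large $\reg(\mu)$, a fixed finite linear combination of lattice counts in the
polytopes $\Pi_{sTs^{-1}}(zsg,\mu)$.

\begin{coro}\label{symmetric}
For each $g$, the function $\tilde\omega_T(g,\mu)$ equals a quasipolynomial $\nu_T(g,\mu)$ when
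$\reg(\mu)$ is large. If $f$ has level $n$ and $\reg(\mu)\geq n+c$, then
\begin{multline*}
\int_{H\backslash G}\bar\omega(g,\mu)\int_\h\hat f(g^{-1}Yg)\,dY\,dg\\
=\sum_T\frac1{|W_G(T)|}\int_{\mathfrak t}|D(Y)|^{\frac12}
\int_{Z_G(T)\backslash G}f(g^{-1}Yg)\,\nu_T(g,\mu)\,dg\,dY .
\end{multline*}
The sum is over maximal $\theta$-split tori up to $G_F$-conjugacy, $W_G(T)=N_G(T)/Z_G(T)$, and the
integrals converge absolutely.
\end{coro}

\begin{proof}
The Weyl integration formula for $\h^\perp$ holds for any involution (\cite{RR96},
\cite[\S\S2.3--2.4]{Spa09}). It expresses \eqref{plancherel} as a sum over $H_F$-classes of tori,
with coefficients $|W_H(T)|^{-1}$ and weights $\omega_T$. Each $H_F$-class $T'$ in the $G_F$-class
of $T$ arises from $|W_G(T')|/|W_H(T')|$ double cosets $s$. This proves the displayed identity for
all $f$ and $\mu$, with $\tilde\omega_T$ in place of $\nu_T$.

Consider the map $(Y,g)\mapsto g^{-1}Yg$ from $\coprod_T\mathfrak t\times Z_G(T)\backslash G$ to
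$\cM_F$. Its differential is injective where $D(Y)\neq0$, and each piece is dominant, so it is a
local isomorphism off a null set. Suppose that $D(Y)\neq0$ and that $Y\in\mathfrak t$ lies in a
$G$-conjugate $\mathfrak t_1$ of some Cartan subspace. Then $\mathfrak t_1$ is conjugate to
$\mathfrak t$ over $\bar F$ \cite{Vus74} and has the same centralizer, so there are only finitely
many possibilities for it. For $Y$ outside finitely many proper subspaces, then,
$\mathfrak t_1=\mathfrak t$. So the fibers of our map are, off a null set, the orbits of the
groups $W_G(T)$.

Since $\tilde\omega_T$ is left $N_G(T)$-invariant, it follows that
$\tilde\omega_T(g,\mu)=j(Y,g)\,\omega(g^{-1}Yg,\mu)$ almost everywhere, with a Jacobian factor
$j>0$ independent of $\mu$. The weight $\tilde\omega_T$ is also right invariant under an open
subgroup independent of $\mu$. So it is eventually quasipolynomial for every $g$, and the
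corollary is a restatement of parts (a) and (b) of Theorem \ref{main}.
\end{proof}

\subsection{The Optimal Range in the Split Case}

\begin{proof}[Proof of Theorem \ref{sharp}]
For the first assertion, Lemma \ref{sums} and the proof of Theorem \ref{main} reduce us to showing
that $m_f$ is $(n-1)$-stable. Note that $e_\alpha\in2X_*(A)$. Suppose that
$\langle\alpha,\lambda\rangle\geq n$. We may assume that $\lambda$ is dominant, since otherwise
$m_f$ vanishes at both $\lambda$ and $\lambda+e_\alpha$. Because $n\geq1$, these two coweights
define the same standard parabolic subgroup $P'=L'U'$. Let $U'_1$ and $\bar U'_1$ be the first
congruence subgroups of $U'(\cO)$ and $\bar U'(\cO)$.

Write $\bar k$ for the reduction of $k\in K$. The groups $K\cap a_\lambda Ka_\lambda^{-1}$ and
$K\cap a_\lambda^{-1}Ka_\lambda$ reduce to $P'(\mathbb F_q)$ and $\bar P'(\mathbb F_q)$. So an
element $x=k_1a_\lambda k_2$ determines the cosets $\bar k_1P'$ and $\bar P'\bar k_2$. By the
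Iwahori factorization, both cosets are trivial exactly when $x\in\bar U_1'\,a_\lambda L'(\cO)\,U'_1$.
If $\theta(x)^{-1}=x$, the first coset equals $\theta(\bar k_2)^{-1}P'$. Using the uniqueness of
factorization in $\bar U'L'U'$, we conclude that the points of $X$ of height $\lambda$ are
uniquely of the form
\[
\theta(uk)^{-1}\,l\,uk,\qquad l\in X\cap a_\lambda L'(\cO),\quad u\in U'_1,
\]
where $k\in K$ runs over representatives of $\bar P'(\mathbb F_q)\backslash G(\mathbb F_q)$.

Put $a=a_{e_\alpha}$. It is the square of an element of $A_F$ that is central in $L'$, so
$l\mapsto la$ preserves $G_F$-orbits. It therefore gives an isomorphism from $h^{-1}(\lambda)$ onto
$h^{-1}(\lambda+e_\alpha)$. By \eqref{graph}, the cotangent lift changes $\Phi(\xi)$ by a
$K$-conjugate of
\[
\theta\bigl(\Ad(l)(1-\Ad(a))\bar Y\bigr),\qquad\text{where }\|\bar Y\|\leq\|\Phi(\xi)\| .
\]
The vector $(1-\Ad(a))\bar Y$ lies in $\bar{\mathfrak u}_\alpha$, on which $\Ad(l)$ has norm at
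most $q^{-\langle\alpha,\lambda\rangle}\leq q^{-n}$. By \eqref{level}, $f\circ\Phi$ is unchanged.
Hence $m_f(\lambda+e_\alpha)=m_f(\lambda)$, as required.

For the second assertion, take $G=SL_3$ and $\theta(g)={}^tg^{-1}$, and put
$\rho^\vee=\alpha_1^\vee+\alpha_2^\vee$. For $n\geq2$, let
\[
f(Y)=1_{\g(\cO)}(Y)\,\psi\bigl(\tfrac12\varpi^{-n}\tr Y^2\bigr),\qquad
\mu=(n-2)\rho^\vee,\qquad\lambda_1=(n-1)\rho^\vee .
\]
This $f$ has level $n$. We compare $\cP$ with $\tilde\cP$ in \eqref{convolution}. If
$b(\lambda)\neq0$, then $\kappa=\lambda_1-\lambda$ is dominant. Moreover
$\mu-\lambda-e=\kappa-(\rho^\vee+e)$, and $\rho^\vee+e$ is the sum of the list $\Xi$. If
$\langle\alpha_i,\kappa\rangle>0$ for some $i$, then $\kappa-\epsilon\alpha_i^\vee\in\mathfrak c$
and $\rho^\vee+e-\epsilon\alpha_i^\vee\in\Box$ for small $\epsilon>0$, so \eqref{DM} applies. If
$\kappa=0$, then $\cP$ vanishes, while $\tilde\cP$ equals $1$ by \eqref{reciprocity}. Therefore
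\[
J_-(f,\nu_\mu)-J_-(f,\omega_\mu)=b(\lambda_1),
\]
and we must show that this number is not zero.

Here $L'=A$. Let $l\in X\cap a_{\lambda_1}A(\cO)$, and put $s_i=\alpha_i(l)^{-1}$, which has
valuation $n-1$. If $y_1,y_2,y_3$ are the entries of $\bar Y$ in \eqref{graph}, then
\[
\tfrac12\tr Y^2=\tfrac12\tr Y_0^2+s_1y_1^2+s_2y_2^2+s_1s_2y_3^2 .
\]
Put $\mathcal G(s)=\int_\cO\psi(\varpi^{-n}sy^2)\,dy$. Since $p$ is odd, this never vanishes. It
equals $1$ if $\val s\geq n$, and has absolute value $q^{-1/2}$ if $\val s=n-1$. The integral over
$y_3$ is $1$. The integral over $Y_0$ is a constant $\mathcal G_0\neq0$, because the form
$\tr Y_0^2$ can be diagonalized over $\cO$. Adding $e_{\alpha_i}$ to the height replaces
$\mathcal G(s_i)$ by $1$. So \eqref{difference} becomes
\[
b(\lambda_1)=\mathcal G_0\int_{X\cap a_{\lambda_1}A(\cO)}(1-\mathcal G(s_1))(1-\mathcal G(s_2))\,dl
\]
for a smooth positive measure $dl$. As $q^{-1/2}<\sin(\pi/4)$, each factor has argument in
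$(-\pi/4,\pi/4)$, and the integrand has positive real part.

Finally, the domain of integration is nonempty. The matrix
$\operatorname{diag}(\varpi^{1-n},-1,-\varpi^{n-1})$ and the identity matrix both define isotropic
ternary forms of determinant one, so they are equivalent. The former thus equals ${}^tg\,g$ with
$\det g=\pm1$, and one of $\pm g$ lies in $SL_3(F)$.
\end{proof}

\subsection{The Necessity of Sphericity}\label{converse}

\begin{proof}[Proof of Theorem \ref{growth}]
Suppose first that $\X$ is $F$-spherical. Let $\varphi$ be a $P$-semi-invariant rational function
of weight $\chi$. The ratio $\varphi(xg)/\varphi(x)$ is $A_E$-invariant. Since the valuations
$v_{e_\sigma}$ are $G$-invariant, it has no zero or pole along the boundary divisors of
$\bar\X\times G$. By normality it is a unit on $\{(x,g)\in\bar\X_0\times G:xg\in\bar\X_0\}$.

For a cell \eqref{cell}, the points $v\star a_\lambda$ have relatively compact image in
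$\bar\X_0(F)$, and $\log_q|\varphi(v\star a_\lambda)|=\langle\chi,\lambda\rangle+O(1)$. It follows
that $h(xg)-h(x)$ is bounded for $x\in X$ and $g\in\Omega$. So $h=O(R)$ on the support of
$\phi_R$. The stable function $m_f$ is bounded, and therefore $J_-(f,\phi_R)=O(R^{\dim\fa})$.

Now let $H$ be arbitrary. Choose a lattice $\cL$ so small that $K=\exp\cL$ is a group normalizing
$\cL$, and that $\exp$ has unit Jacobian on $\cL$ and on its intersections with subalgebras.
Dilating $f$ multiplies $J_-(f,\phi)$ by a constant. For a lower bound we may therefore let $f$ be
the characteristic function of the dual lattice. Integration over the cotangent spaces then yields
the $K$-invariant density on $X$ for which the image of $\cL$ in each $T_xX$ has volume one. The
stabilizer of $x$ in $K$ is $\exp(\cL\cap\g_x)$, since if it contains $\exp Y$, it contains
$\exp(\Z_pY)$. So every $K$-orbit has volume one. For $K$-stable sets, $J_-$ simply counts orbits.

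Suppose that a minimal parabolic subgroup $P_0$ has no open orbit. By Rosenlicht's theorem, there
is a nonconstant $P_0$-invariant $\varphi\in F(\X)$. Choose a nonempty compact open set
$V\subset X$ on which $\varphi$ is regular and submersive. Shrinking $K$, we may assume that it
lies in the big cell $\bar U_0P_0$. Choose $a$ in the split center of $P_0\cap\bar P_0$ so that
$a^j\bar ua^{-j}=1+O(q^{-j})$ on compact subsets of $\bar U_0(F)$.

If $x,x'\in V$ and $x'a^j\in xa^jK$, then $x'\in x\,(a^j\bar ua^{-j})P_0$ with $\bar u$ in a fixed
compact set. For large $j$ this gives $\varphi(x')=\varphi(x)+O(q^{-j})$. Since $\varphi(V)$ is
open in $F$, the set $Va^jK$ contains at least a constant times $q^j$ orbits of $K$. It lies in
the support of $\phi_{Cj}$ for a fixed integer $C$, and the theorem follows.
\end{proof}

\end{document}
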